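\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Cb{{\mathbb C}}
\def\Rb{{\mathbb R}}
\def\Zb{{\mathbb Z}}
\def\Tb{{\mathbb T}}
\def\cala{{\mathcal A}}
\def\calk{{\mathcal K}}
\def\calr{{\mathcal R}}
\def\calx{{\mathcal X}}
\def\FM{{\rm FM}}
\def\FMf{{\rm FM}_{\rm fin}}
\def\diag{{\rm diag}}

\begin{document}

\title[FACTORIZABLE CHANNELS AND CROSS PRODUCTS]{FACTORIZABLE CHANNELS IN DIMENSION THREE\\ AND CROSS PRODUCTS OF THE CIRCLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the dimensions $n$ in which a factorizable quantum channel on $M_n(\Cb)$ can require an infinite dimensional ancilla. Examples were known for $n\geq 11$ and none exists for $n=2$. We construct them for every $n\geq 3$. Four linear equations on a unitary $3\times 3$ matrix define an involutive quadratic algebra, and we show that its representations in finite von Neumann algebras all come from one homomorphism to the cross product of the circle by a M\"obius transformation. Irrational rotations give explicit channels whose ancillas all contain the hyperfinite factor of type II$_1$. We deduce that the factorizable channels do not form a semialgebraic set for $n\geq 3$, and we compute the exact order of approximation by finite ancillas when the rotation number is badly approximable. For Schur multipliers we lower the dimension from $11$ to $8$.
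\end{abstract}

\section{Introduction}

This paper settles the question of the smallest quantum system on which a factorizable channel can require an infinite dimensional ancilla. The answer is a system with three levels.

Factorizable maps were introduced by Anantharaman-Delaroche \cite{AD}. By the work of Haagerup and Musat \cite{HM1}, those acting on $M_n(\Cb)$ are obtained by coupling the system, through a unitary, to a finite von Neumann algebra in a tracial state, called the ancilla. Their approximation by finite dimensional ancillas, in all dimensions, is equivalent to the embedding problem of Connes \cite{HM2}, which has a negative answer \cite{JNVWY}. For exact factorization two results were available.

\begin{itemize}
\item For $n=2$ every unital channel is a convex combination of inner automorphisms \cite{LS}, so that a finite dimensional ancilla always suffices.

\item For $n\geq 11$ Musat and R\o rdam \cite{MR} found channels which require an ancilla of type II$_1$, although they are limits of channels with finite dimensional ancillas.
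\end{itemize}

The examples of \cite{MR} are Schur multipliers. They rest on the description of five projections with scalar sum \cite{KRS}, which had been used in \cite{DPP} to obtain a small example of the non-closure of quantum correlations discovered by Slofstra \cite{Sl}. To our knowledge the dimensions $3\leq n\leq 10$ have remained open. We show that such channels exist in all of them (Theorem \ref{main} and Corollary \ref{alln}). The example on $M_3(\Cb)$ is written out in the appendix.

The idea of studying a unitary matrix through a quadratic algebra comes from the work of Connes and Dubois-Violette on noncommutative $3$-spheres \cite{CDV}. There, linear conditions on the coefficients of a unitary matrix and on their adjoints define an involutive quadratic algebra. A positive central quadratic form and an automorphism $\sigma$ of a curve then give a homomorphism from this algebra to a cross product, and for irrational rotation number one reaches the hyperfinite factor of type II$_1$. Our construction resembles this scheme, though it uses none of the theorems of \cite{CDV}, and our curve is a circle instead of an elliptic curve. It rests on two facts.

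\begin{itemize}
\item A linear equation on the entries of the unitary can be read on the channel, and defines a face of the convex set of factorizable channels.

\item The equations can be chosen so that, in the presence of a trace, the homomorphism to the cross product accounts for \emph{every} representation.
\end{itemize}

The first fact is a form of \cite[Theorem 2.2]{HM1}, and we recall it in section \ref{kraus}. The second is the main point of the paper. In section \ref{free} we write three equations on a unitary $3\times3$ matrix and use two positive quadratic forms to show that the solutions are parametrized by two arbitrary unitaries $u,v$.

In section \ref{cross} a fourth equation imposes the rule $vuv^*=\sigma(u)$ for a M\"obius transformation $\sigma$ of the circle. We list the resulting faces and obtain the main theorem.

We compare rational and irrational rotation numbers in section \ref{semialg}, and deduce that the set of factorizable channels is not semialgebraic for $n\geq3$. In particular no finite semidefinite program describes it. The analogous statement for Bell correlations is due to Gao, Ji and Liu \cite{GJL}.

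Section \ref{rate} is quantitative. For a badly approximable rotation number, the distance from our channel to those with ancillas of size at most $d$ is of order exactly $d^{-4}$.

We return to Schur multipliers in section \ref{schur}, where the same method gives examples for $n\geq 8$. We do not claim that $8$ is optimal, and we do not decide whether channels with finite dimensional ancillas are dense among the factorizable channels on $M_3(\Cb)$.

\tableofcontents

\section{The quadratic algebra of a space of matrices}\label{kraus}

We fix notations in this section and attach a face of the set of factorizable channels to each linear subspace of $M_n(\Cb)$.

\subsection{Factorizable channels}

Throughout, $N$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. A unitary $U\in M_n(N)=M_n(\Cb)\otimes N$ defines the channel
\begin{equation}
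T_U(x)=({\rm id}\otimes\tau)\big(U^*(x\otimes 1)U\big)\,,\qquad x\in M_n(\Cb)\,.
\end{equation}
A channel $T$ is \emph{factorizable with ancilla} $N$ if $T=T_U$ for some unitary $U\in M_n(N)$. We let $\FM(n)$ be the set of factorizable channels and $\FMf(n)$ the subset of those admitting a finite dimensional ancilla. Taking direct sums of ancillas shows that both are convex.

With $e_{ik}$ the matrix units one has
\begin{equation}\label{entries}
T_U(e_{ik})_{jl}=\tau(U_{ij}^*\,U_{kl})\,.
\end{equation}
Thus $T_U$ does not change when all entries of $U$ are multiplied on the left by a unitary $w\in N$. We write $wU$ for this product. If $U=\sum K_\mu\otimes z^\mu$ with $K_\mu\in M_n(\Cb)$ and $z^\mu\in N$, then
\begin{equation}\label{krausform}
T_U(x)=\sum_{\mu,\nu}\tau(z^{\mu*}z^\nu)\,K_\mu^*\,x\,K_\nu\,.
\end{equation}

\subsection{Linear equations on $U$}

Let $\phi(X)=\sum\phi_{ij}X_{ij}$ be a linear form on $M_n(\Cb)$. We put $\phi(U)=\sum\phi_{ij}U_{ij}\in N$ and, for any linear map $T$ of $M_n(\Cb)$,
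$$
\langle T,\phi\rangle=\sum_{i,j,k,l}\overline{\phi_{ij}}\;\phi_{kl}\;T(e_{ik})_{jl}\,.
$$
This expression is linear in $T$, and \eqref{entries} gives
\begin{equation}\label{pairing}
\langle T_U,\phi\rangle=\|\phi(U)\|_2^2\,.
\end{equation}

Let $\calk\subset M_n(\Cb)$ be the common kernel of linear forms $\phi_1,\dots,\phi_r$, and let $(K_\mu)$ be a basis of $\calk$. We define $\cala(\calk)$ as the unital involutive algebra generated by elements $z^\mu$ with the quadratic relations
\begin{equation}
U^*U=UU^*=1\,,\qquad U=\sum K_\mu\otimes z^\mu\,.
\end{equation}
A unital $*$-homomorphism $\cala(\calk)\to N$ is thus the same thing as a unitary of $M_n(N)$ belonging to $\calk\otimes N$. We let
\begin{equation}
\FM(\calk)=\Big\{T\in\FM(n)\;;\ \sum_j\langle T,\phi_j\rangle=0\Big\}\,.
\end{equation}

\begin{lem}\label{face}
The set $\FM(\calk)$ is an exposed face of $\FM(n)$, possibly empty. A channel $T_U$ belongs to it iff $U\in\calk\otimes N$.
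\end{lem}

\begin{proof}
By \eqref{pairing} the linear functional $\sum_j\langle T,\phi_j\rangle$ is nonnegative on $\FM(n)$. Since $\tau$ is faithful, it vanishes at $T_U$ iff $\phi_j(U)=0$ for all $j$.
\end{proof}

\subsection{Passing from $n$ to $3$}

Let $n>3$. We call $T$ \emph{split} if $\langle T,\phi\rangle=0$ for all the coordinate forms $\phi(X)=X_{ij}$ and $\phi(X)=X_{ji}$ with $i\leq 3<j$. These are linear conditions on $T$. For $x\in M_3(\Cb)$ we let $T^\flat(x)$ be the upper left $3\times 3$ corner of $T(x\oplus0)$.

\begin{lem}\label{corner}
If $T\in\FM(n)$ is split then $T^\flat\in \FM(3)$, and every ancilla of $T$ is an ancilla of $T^\flat$. For any unitary $U\in M_3(N)$ the channel $T_{U\oplus1}\in\FM(n)$ is split and $T_{U\oplus 1}^\flat=T_U$.
\end{lem}

\begin{proof}
By Lemma \ref{face}, $T_V$ is split iff $V=V_1\oplus V_2$ is block diagonal. Then $V_1$ is unitary, and $T_V^\flat=T_{V_1}$ by \eqref{entries}.
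\end{proof}

\section{The unitary $U(u,v)$}\label{free}

We now take $n=3$ and fix
$$
c=\tfrac35\,,\qquad s=\tfrac45\,.
$$
All that matters is that $c$ and $s$ are positive and \emph{distinct}, with $c^2+s^2=1$.

\subsection{Three linear equations}

For unitaries $u,v$ in a unital involutive algebra we let
$$
W_1(u)=\begin{bmatrix} c&-s&0\\ su&cu&0\\ 0&0&1\end{bmatrix},\qquad
W_2(u)=\begin{bmatrix} 1&0&0\\ 0&-c&su\\ 0&s&cu\end{bmatrix}.
$$
Each is the product of a real orthogonal matrix and a diagonal unitary. Hence
\begin{equation}\label{Uuv}
U(u,v)=W_1(u)\;\diag(1,v,1)\;W_2(u)=
\begin{bmatrix}
c&cs\,v&-s^2\,vu\\
s\,u&-c^2\,uv&cs\,uvu\\
0&s&c\,u
\end{bmatrix}
\end{equation}
is unitary. Note that $uv$ and $vu$ both occur among its entries. It is annihilated by the three linear forms
\begin{equation}
\phi_1(X)=X_{31}\,,\qquad \phi_2(X)=sX_{11}-cX_{32}\,,\qquad \phi_3(X)=cX_{21}-sX_{33}\,.
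\end{equation}
Our aim is to prove the converse, in a quantitative form which will be needed in section \ref{rate}.

\subsection{Two positive quadratic forms}

Let $U\in M_3(N)$ be unitary and put
\begin{equation}\label{eta}
\eta=\Big(\sum_{j=1}^3\|\phi_j(U)\|_2^2\Big)^{1/2}\,.
\end{equation}
We write $x\approx y$ when $\|x-y\|_2\leq C\eta$, where $C$ is an absolute constant which may change from line to line. For matrices this is meant entry by entry. All the operators below are bounded in norm by an absolute constant, so $\approx$ is compatible with sums, products and adjoints. When $\eta=0$ it is an equality.

We let $z_0=U_{11}/c$ and $z_1=U_{21}/s$. The definition of $\eta$ gives
\begin{equation}\label{border}
U_{31}\approx0\,,\qquad U_{32}\approx s\,z_0\,,\qquad U_{33}\approx c\,z_1\,.
\end{equation}
The first column and the last row of $U$ have norm one, so that
\begin{equation}\label{forms}
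Q_1=c^2\,z_0^*z_0+s^2\,z_1^*z_1\approx1\,,\qquad
Q_2=s^2\,z_0z_0^*+c^2\,z_1z_1^*\approx 1\,.
\end{equation}
For $\eta=0$ each of these is the equation of a noncommutative $3$-sphere. The next lemma shows that, under a trace, the two together confine $(z_0,z_1)$ to the torus $|z_0|=|z_1|=1$. A similar effect of traces is known for compact quantum groups which are not of Kac type \cite{So}.

\begin{lem}\label{torus}
There are unitaries $w_0,w_1\in N$ such that $z_0\approx w_0$ and $z_1\approx w_1$.
\end{lem}

\begin{proof}
Since $\tau$ is a trace, $\|z^*z-1\|_2=\|zz^*-1\|_2$ for any $z\in N$. Let $\alpha_0$ and $\alpha_1$ be these numbers for $z_0$ and $z_1$. We rewrite \eqref{forms} as
$$
c^2(z_0^*z_0-1)\approx-s^2(z_1^*z_1-1)\,,\qquad s^2(z_0z_0^*-1)\approx-c^2(z_1z_1^*-1)
$$
and take norms. This gives
$$
|c^2\alpha_0-s^2\alpha_1|\leq C\eta\,,\qquad |s^2\alpha_0-c^2\alpha_1|\leq C\eta\,.
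$$
The determinant of this system is $s^4-c^4\neq0$, hence $\alpha_0,\alpha_1\leq C\eta$.

Since $N$ is finite, any $z\in N$ can be written $z=w|z|$ with $w$ unitary. As $|t-1|\leq|t^2-1|$ for $t\geq0$, one has
\begin{equation}\label{polar}
\|z-w\|_2=\|\,|z|-1\|_2\leq\|z^*z-1\|_2\,.
\end{equation}
We apply this to $z_0$ and $z_1$.
\end{proof}

\subsection{The general solution}

\begin{prop}\label{rigid}
There is an absolute constant $C$ with the following property. For any unitary $U\in M_3(N)$, with $\eta$ given by \eqref{eta}, there are unitaries $w,u,v\in N$ such that
$$
\|U_{ij}-w\,U(u,v)_{ij}\|_2\leq C\eta\,,\qquad 1\leq i,j\leq 3\,.
$$
In particular $\phi_1(U)=\phi_2(U)=\phi_3(U)=0$ iff $U=w\,U(u,v)$ for some unitaries $w,u,v$.
\end{prop}

\begin{proof}
Take $w=w_0$ and $u=w_0^*w_1$ from Lemma \ref{torus}. Replacing $U$ by $w^*U$, which does not change $\eta$, we can assume $z_0\approx1$ and $z_1\approx u$. By \eqref{border} the first column of $U$ is then $\approx$ that of $W_1(u)$, and the last row of $U$ is $\approx$ that of $W_2(u)$.

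Consider the unitary
$$
Y=W_1(u)^*\;U\;W_2(u)^*
$$
and let $e_1,e_2,e_3$ be the standard column vectors. One has $W_2(u)^*e_1=e_1$ and $W_1(u)e_3=e_3$, so that
$$
Ye_1\approx e_1\,,\qquad Y^*e_3\approx e_3\,.
$$
Multiplying by $Y^*$ and by $Y$ respectively gives $Y^*e_1\approx e_1$ and $Ye_3\approx e_3$. Thus $Y\approx\diag(1,Y_{22},1)$. It follows that $Y_{22}^*Y_{22}\approx1$, and \eqref{polar} gives a unitary $v$ with $Y_{22}\approx v$. Finally $U=W_1(u)\,Y\,W_2(u)\approx U(u,v)$.
\end{proof}

\section{The cross product $C(\Tb)\times_\sigma\Zb$}\label{cross}

\subsection{The fourth equation}

Let $\Tb$ be the unit circle and let
\begin{equation}\label{mobius}
\sigma(z)=\frac{az+b}{\bar b z+\bar a}\,,\qquad |a|^2-|b|^2=1\,,
\end{equation}
be a M\"obius transformation of the unit disk. The cross product $C(\Tb)\times_\sigma\Zb$ is the universal $C^*$-algebra generated by two unitaries $u,v$ with
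\begin{equation}\label{rule}
v\,u\,v^*=\sigma(u)\,.
\end{equation}
We associate to $\sigma$ the linear form, well defined up to sign,
\begin{equation}
\phi_\sigma(X)=\frac{\bar b\,X_{23}-b\,X_{12}}{cs}-\frac{\bar a}{s^2}\,X_{13}+\frac{a}{c^2}\,X_{22}\,.
\end{equation}
For any unitaries $u,v$ one reads on \eqref{Uuv} that
\begin{equation}\label{fourth}
\phi_\sigma\big(U(u,v)\big)=(\bar bu+\bar a)\,vu-(au+b)\,v=(\bar bu+\bar a)\,\big(vu-\sigma(u)\,v\big)\,,
\end{equation}
and $\bar bu+\bar a$ is invertible since $|a|>|b|$. We let $\calk_\sigma\subset M_3(\Cb)$ be the common kernel of $\phi_1,\phi_2,\phi_3,\phi_\sigma$. It has dimension $5$.

\begin{thm}\label{hom}
\begin{enumerate}
\item The equality $\rho(U)=U(u,v)$ defines a unital $*$-homomorphism
$$
\rho\;:\;\cala(\calk_\sigma)\to C(\Tb)\times_\sigma\Zb\,.
$$
\item Every unitary in $\calk_\sigma\otimes N$ is of the form $w\,U(u,v)$, where $w,u,v\in N$ are unitaries and $u,v$ fulfill \eqref{rule}.
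\item A channel belongs to $\FM(\calk_\sigma)$ and has the ancilla $N$ iff it equals $T_{U(u,v)}$ for unitaries $u,v\in N$ fulfilling \eqref{rule}.
\end{enumerate}
\end{thm}

\begin{proof}
1) The matrix $U(u,v)$ is unitary and is annihilated by $\phi_1,\phi_2,\phi_3$. By \eqref{fourth} and \eqref{rule} it is annihilated by $\phi_\sigma$.

2) Proposition \ref{rigid} gives $U=w\,U(u,v)$. Then $0=\phi_\sigma(U)=w\,\phi_\sigma(U(u,v))$, and \eqref{fourth} gives \eqref{rule}.

3) This follows from 1), 2) and Lemma \ref{face}, since $T_{wU}=T_U$.
\end{proof}

\subsection{The table of faces}

We let $\calr$ be the hyperfinite factor of type II$_1$, and recall the standard facts on the relation
\begin{equation}\label{qcomm}
v\,u=q\,u\,v\,,\qquad q\in\Tb\,,
\end{equation}
between two unitaries.

\begin{lem}\label{rot}
\begin{enumerate}
\item If $u,v\in N$ fulfill \eqref{qcomm} then $\tau(u^jv^k)=0$ unless $q^j=q^k=1$.
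\item The relation \eqref{qcomm} has a unitary solution in $M_k(\Cb)$ iff $q^k=1$.
\item If $q$ has infinite order, \eqref{qcomm} has a unitary solution in $N$ iff $N$ contains $\calr$ as a unital von Neumann subalgebra. In that case $N$ is of type II$_1$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Conjugation by $v$ multiplies $u^jv^k$ by $q^j$, and conjugation by $u$ multiplies it by $q^{-k}$.

2) Necessity follows by taking determinants. Conversely one takes $u=\diag(1,q,\dots,q^{k-1})$ and for $v$ a cyclic permutation matrix.

3) By 1) the irrational rotation algebra has a unique tracial state. Its weak closure in the associated representation is an injective factor of type II$_1$, hence is $\calr$. This gives both implications. A finite von Neumann algebra with a nonzero summand of type I has a unital finite dimensional representation, and $\calr$ has none.
\end{proof}

A transformation \eqref{mobius} either has a fixed point on $\Tb$, or is of the form
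\begin{equation}\label{conj}
\sigma(z)=g\big(q\,g^{-1}(z)\big)
\end{equation}
with $q\in\Tb$ and $g$ another transformation \eqref{mobius}. When \eqref{conj} holds, the rule \eqref{rule} means that $u_0=g^{-1}(u)$ and $v$ fulfill \eqref{qcomm}.

\begin{prop}\label{table}
The faces $\FM(\calk_\sigma)$ have the following properties.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}
\hline
{\bf Case} & {\bf Transformation} $\sigma$ & {\bf Face} $\FM(\calk_\sigma)$\\
\hline
1 & has a fixed point on $\Tb$ & contains an inner automorphism\\
\hline
2 & \eqref{conj}, $q$ of finite order $d$ & has a point with ancilla $M_k(\Cb)$ iff $d$ divides $k$\\
\hline
3 & \eqref{conj}, $q$ of infinite order & is one point, with ancilla $N$ iff $N\supset\calr$\\
\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
We use Theorem \ref{hom} 3). In case 1 take $N=\Cb$, $v=1$, and for $u$ the fixed point. Case 2 is Lemma \ref{rot} 2). In case 3 the entries of $U(g(u_0),v)$ are fixed elements of the irrational rotation algebra, whose tracial state is unique. Thus \eqref{entries} gives the same channel for all solutions, and Lemma \ref{rot} 3) determines its ancillas.
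\end{proof}

\subsection{The channels $T_\theta$}

Let $\theta\in\Rb$ and $q=e^{2\pi i\theta}$. We take for $\sigma$ the rotation $\sigma_\theta(z)=qz$, so that $a=e^{\pi i\theta}$ and $b=0$. Under \eqref{qcomm} the matrix \eqref{Uuv} becomes
\begin{equation}\label{expand}
U(u,v)=K_0\otimes1+K_1\otimes u+K_2\otimes v+K_3\otimes uv+K_4\otimes uvu\,,
\end{equation}
where
$$
K_0=c\,e_{11}+s\,e_{32}\,,\qquad K_1=s\,e_{21}+c\,e_{33}\,,\qquad K_2=cs\,e_{12}\,,
$$
$$
K_3=-q\,s^2\,e_{13}-c^2\,e_{22}\,,\qquad K_4=cs\,e_{23}\,.
$$
We define
\begin{equation}\label{Ttheta}
T_\theta(x)=\sum_{\mu=0}^4K_\mu^*\,x\,K_\mu\,.
\end{equation}
This is a smooth periodic function of $\theta$.

\begin{thm}\label{main}
Let $\theta\notin\frac12\Zb$.
\begin{enumerate}
\item The channel $T_\theta$ is factorizable. It is the only point of $\FM(\calk_{\sigma_\theta})$, hence an exposed point of $\FM(3)$.
\item If $\theta$ is rational with reduced denominator $d$, then $M_k(\Cb)$ is an ancilla of $T_\theta$ iff $d$ divides $k$.
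\item If $\theta$ is irrational, then $N$ is an ancilla of $T_\theta$ iff it contains $\calr$ as a unital von Neumann subalgebra. In particular $T_\theta\notin\FMf(3)$, while $T_\theta$ lies in the closure of $\FMf(3)$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Let $u,v\in N$ fulfill \eqref{qcomm}. The five monomials in \eqref{expand} have bidegrees $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$ in $(u,v)$. The difference of two of them is a nonzero pair $(j,k)$ with $|j|\leq2$ and $|k|\leq1$. Since $q^2\neq1$, Lemma \ref{rot} 1) shows that the monomials are orthonormal. Thus $T_{U(u,v)}=T_\theta$ by \eqref{krausform}. Such pairs $u,v$ exist by Lemma \ref{rot}, and Theorem \ref{hom} 3) gives the result.

2) and 3) now follow from Proposition \ref{table}. The last assertion follows from 2) and the continuity of $\theta\mapsto T_\theta$.
\end{proof}

\begin{cor}\label{alln}
The set $\FMf(n)$ is closed iff $n\leq2$. For every $n\geq3$ its closure contains a factorizable channel all of whose ancillas are of type II$_1$.
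\end{cor}

\begin{proof}
For $n\leq 2$ one has $\FMf(n)=\FM(n)$, and this is the set of all unital trace preserving completely positive maps \cite{LS}, which is closed. The case $n=3$ is Theorem \ref{main}.

For $n>3$ consider $T_{U(u,v)\oplus1}$, where $u,v$ fulfill \eqref{qcomm} and $\theta\notin\frac12\Zb$. It is given by \eqref{Ttheta} with the matrices $K_0\oplus1$ and $K_\mu\oplus0$, $\mu\geq1$, and so depends continuously on $\theta$. It belongs to $\FMf(n)$ for rational $\theta$. For irrational $\theta$ its ancillas are ancillas of $T_\theta$ by Lemma \ref{corner}, hence are of type II$_1$.
\end{proof}

\section{Rotation numbers and semialgebraic sets}\label{semialg}

The faces of the rotations $\sigma_\theta$ are single points whether $\theta$ is rational or not, provided $\theta\notin\frac12\Zb$. Once the rotation is conjugated this is no longer so, and the shape of the face detects the rationality of $\theta$. We let
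$$
g(z)=\frac{2z+1}{z+2}\,,\qquad \sigma^\omega(z)=g\big(\omega^2g^{-1}(z)\big)\,,\qquad\omega\in\Tb\,.
$$

\begin{lem}\label{two}
If $\omega$ is a root of unity, then $\FM(\calk_{\sigma^\omega})$ contains two distinct points of $\FMf(3)$. Otherwise $\FM(\calk_{\sigma^\omega})$ is a single point.
\end{lem}

\begin{proof}
The second statement is case 3 of Proposition \ref{table}. Assume that $q=\omega^2$ has finite order $d\geq1$. For $\lambda\in\Tb$ let $u_0=\lambda\,\diag(1,q,\dots,q^{d-1})$ and $u=g(u_0)$, and let $v\in M_d(\Cb)$ be a cyclic permutation matrix with $vu_0v^*=qu_0$. By Theorem \ref{hom} the channel $T=T_{U(u,v)}$ belongs to the face, and it has the ancilla $M_d(\Cb)$. One has
$$
g(z)=\frac12-\frac32\sum_{m\geq1}\Big(-\frac z2\Big)^m\,,
$$
so that by \eqref{entries}
$$
T(e_{12})_{11}=cs\,\tau(u)=cs\,\Big(\frac12-\frac32\sum_{j\geq1}\Big(-\frac\lambda2\Big)^{jd}\Big)\,.
$$
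This is not a constant function of $\lambda$.
\end{proof}

\begin{thm}\label{notsemi}
Let $n\geq3$. No set $\calx$ with $\FMf(n)\subset\calx\subset\FM(n)$ is semialgebraic. This applies to $\FM(n)$, to $\FMf(n)$ and to the closure of $\FMf(n)$ in $\FM(n)$.
\end{thm}

\begin{proof}
Assume that $\calx$ is semialgebraic. If $n>3$, the image under $T\mapsto T^\flat$ of the split elements of $\calx$ is semialgebraic by the Tarski--Seidenberg theorem. By Lemma \ref{corner} it lies between $\FMf(3)$ and $\FM(3)$. We can thus assume $n=3$.

The matrix of $\sigma^\omega$ is $G\,\diag(\omega,\bar\omega)\,G^{-1}$, where $G$ is the matrix of $g$. Its coefficients $a,b$ are therefore real linear functions of $\omega$, and
$$
P(\omega,T)=\sum_{j=1}^3\langle T,\phi_j\rangle+\langle T,\phi_{\sigma^\omega}\rangle
$$
is a polynomial in the real coordinates of $\omega$ and $T$. By the Tarski--Seidenberg theorem the set
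$$
\{\omega\in\Tb\;;\ \exists\,T,T'\in\calx,\ T\neq T',\ P(\omega,T)=P(\omega,T')=0\}
$$
is semialgebraic. By Lemma \ref{two} it is the set of roots of unity. This is absurd, since a countable semialgebraic set is finite.
\end{proof}

\section{The size of the ancilla}\label{rate}

We let $\FM_{\leq d}$ be the convex hull of the channels on $M_3(\Cb)$ with an ancilla $M_k(\Cb)$, $k\leq d$. Equivalently, the ancilla is finite dimensional with simple summands of size at most $d$. We fix a norm on the linear maps of $M_3(\Cb)$ and put, for irrational $\theta$,
$$
\delta_d(\theta)={\rm dist}\,(T_\theta,\FM_{\leq d})\,,\qquad
r_d(\theta)=\min_{1\leq k\leq d}\,{\rm dist}\,\big(\theta,\tfrac1k\Zb\big)\,.
$$

\subsection{Lower bound}

We combine Proposition \ref{rigid} with the usual determinant obstruction for almost commuting matrices (cf.\ \cite{EL}).

\begin{lem}\label{lower}
There is a constant $\gamma>0$, independent of $d$ and $\theta$, such that $\delta_d(\theta)\geq\gamma\,r_d(\theta)^2$.
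\end{lem}

\begin{proof}
Consider the linear functional
$$
\ell(T)=\sum_{j=1}^3\langle T,\phi_j\rangle+\langle T,\phi_{\sigma_\theta}\rangle\,.
$$
It vanishes at $T_\theta$, and its norm is bounded independently of $\theta$. It is thus enough to bound $\ell(T_U)$ from below by a fixed multiple of $r_d(\theta)^2$, for $U\in M_3(M_k(\Cb))$ unitary and $k\leq d$.

By \eqref{pairing} both $\eta^2$ and $\|\phi_{\sigma_\theta}(U)\|_2^2$ are at most $\ell(T_U)$. Proposition \ref{rigid} and \eqref{fourth} then give unitaries $u,v\in M_k(\Cb)$ with
$$
\|vu-q\,uv\|_2^2\leq C\,\ell(T_U)\,.
$$
The unitary $h=\bar q\,vuv^*u^*$ fulfills $\|h-1\|_2=\|vu-q\,uv\|_2$ and $\det h=\bar q^{\,k}$. Write its eigenvalues as $e^{2\pi i\psi_j}$ with $|\psi_j|\leq\frac12$. Then $\sum\psi_j\in-k\theta+\Zb$. Since $|e^{2\pi i\psi}-1|\geq4|\psi|$ for $|\psi|\leq\frac12$, we get
$$
\|h-1\|_2^2\;\geq\;\frac{16}k\sum_j\psi_j^2\;\geq\;16\,\Big(\frac1k\sum_j\psi_j\Big)^2\;\geq\;16\,r_d(\theta)^2\,.\qedhere
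$$
\end{proof}

\subsection{Upper bound}

\begin{lem}\label{upper}
Let $\theta_-<\theta<\theta_+$, where $\theta_\pm$ are rational with reduced denominators between $3$ and $d$. Then
$$
\delta_d(\theta)\leq C\,(\theta-\theta_-)(\theta_+-\theta)\,,
$$
with $C$ independent of $d$, $\theta$ and $\theta_\pm$.
\end{lem}

\begin{proof}
Write $\theta=t\,\theta_-+(1-t)\,\theta_+$. By Theorem \ref{main} the channel $t\,T_{\theta_-}+(1-t)\,T_{\theta_+}$ belongs to $\FM_{\leq d}$. The second derivative of $\theta\mapsto T_\theta$ is bounded, and the inequality is the error estimate for linear interpolation.
\end{proof}

\begin{thm}\label{order}
Let $\theta$ be irrational with bounded partial quotients, for instance $\theta=\frac12(\sqrt5-1)$. There are constants $\gamma_1,\gamma_2>0$ such that
$$
\gamma_1\,d^{-4}\;\leq\;\delta_d(\theta)\;\leq\;\gamma_2\,d^{-4}\,,\qquad d\geq1\,.
$$
\end{thm}

\begin{proof}
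The hypothesis gives $\gamma'>0$ with $|\theta-p/k|\geq\gamma'/k^2$ for all fractions $p/k$. Thus $r_d(\theta)\geq\gamma'/d^2$, and Lemma \ref{lower} gives the lower bound.

For the upper bound we may assume $d$ large. Let $d_m$ be the denominators of the convergents of $\theta$, and choose $m$ with $d_{m+1}\leq d<d_{m+2}$. The ratios $d_{m+1}/d_m$ are bounded, so $d/d_m$ is bounded and $d_m\geq3$. The convergents of index $m$ and $m+1$ lie on opposite sides of $\theta$, within $1/d_m^2$ of it. We conclude by Lemma \ref{upper}.
\end{proof}

\section{Schur multipliers}\label{schur}

Let $B\in M_n(\Cb)$ and let $S_B(x)=(B_{jk}\,x_{jk})$ be the associated Schur multiplier. One has $\langle S_B,\phi\rangle=0$ for $\phi(X)=X_{jk}$ with $j\neq k$. By Lemma \ref{face} and \eqref{entries}, $S_B$ therefore has the ancilla $N$ iff there are unitaries $w_1,\dots,w_n\in N$ with
\begin{equation}\label{gram}
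B_{jk}=\tau(w_j^*w_k)\,.
\end{equation}
These are the matrices of unitary moments of \cite{DJ}. It is shown in \cite{MR} that those coming from finite dimensional algebras form a non-closed set for $n\geq11$.

\subsection{Eight vectors in $\Cb^4$}

Let $\omega=e^{\pi i\theta}$, so that $\omega^2=q$. Let $\xi_1,\dots,\xi_4$ be an orthonormal basis of $\Cb^4$ and put
\begin{equation}\label{eight}
\xi_5=\frac{\xi_1+i\,\xi_2}{\sqrt2}\,,\quad
\xi_6=\frac{\xi_2+i\,\xi_3}{\sqrt2}\,,\quad
\xi_7=\frac{\xi_3+i\,\xi_4}{\sqrt2}\,,\quad
\xi_8=\frac{\xi_4+i\,\omega\,\xi_1}{\sqrt2}\,.
\end{equation}
We let $B_\theta=(\xi_j^*\xi_k)\in M_8(\Cb)$ be their Gram matrix, which depends continuously on $\theta$. The eight points lie on a cycle of four lines in projective space, three on each line.

That three unitaries on a line produce a symmetry is a remark of Regev, Slofstra and Vidick, recorded in \cite{MR}. What we add is to close the lines into a cycle, with the phase $\omega$. This produces the four symmetries which generate the cross product of the rotation algebra by the flip, the noncommutative sphere of \cite{BEEK}.

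\begin{lem}\label{forced}
Every ancilla of $S_{B_\theta}$ contains unitaries $u,v$ with $vu=q\,uv$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_8$ fulfill \eqref{gram} for $B_\theta$. They have the same inner products as the $\xi_j$, hence fulfill the linear relations \eqref{eight}. Put
$$
x_1=w_1^*w_2\,,\quad x_2=w_2^*w_3\,,\quad x_3=w_3^*w_4\,,\quad x_4=\omega\,w_4^*w_1\,.
$$
These are unitaries with $x_1x_2x_3x_4=\omega$, and $w_{4+j}=w_j(1+i\,x_j)/\sqrt2$ for $1\leq j\leq 4$. Since $w_{4+j}$ is unitary and
$$
(1+i\,x_j)^*(1+i\,x_j)=2+i\,(x_j-x_j^*)\,,
$$
each $x_j$ is self-adjoint, so that $x_j^2=1$. Thus $x_1x_2x_3=\omega\,x_4$ has square $q$, which gives $x_2x_3x_1x_2=q\,x_1x_3$. This is the required relation for $u=x_1x_2$ and $v=x_2x_3$.
\end{proof}

\subsection{The factorization}

\begin{lem}\label{exist}
Let $q\neq1$ and let $u,v\in N$ be unitaries with $vu=q\,uv$. Then $M_2(N)$ is an ancilla of $S_{B_\theta}$.
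\end{lem}

\begin{proof}
For a unitary $y\in N$ the matrix $X(y)=e_{12}\otimes y+e_{21}\otimes y^*$ is a self-adjoint unitary of $M_2(N)$. Let
$$
x_1=X(u)\,,\quad x_2=X(1)\,,\quad x_3=X(v^*)\,,\quad x_4=X(\bar\omega\,uv^*)\,.
$$
One has $x_1x_2=\diag(u,u^*)$ and $x_2x_3=\diag(v,v^*)$. Using $u^*v=q\,vu^*$ one gets
$$
x_1x_2x_3=\begin{bmatrix}0&uv^*\\ u^*v&0\end{bmatrix}=\omega\,x_4\,.
$$
We let $w_1=1$, $w_2=x_1$, $w_3=x_1x_2$, $w_4=x_1x_2x_3$ and $w_{4+j}=w_j(1+i\,x_j)/\sqrt2$. These are unitaries, and they fulfill \eqref{eight} since $w_4x_4=\omega\,w_1$.

It remains to check that $w_1,\dots,w_4$ are orthogonal. The matrices $w_1,w_3$ are diagonal while $w_2,w_4$ are off-diagonal. The two remaining products are $w_1^*w_3=\diag(u,u^*)$ and $w_2^*w_4=\diag(v,v^*)$, and they have trace zero by Lemma \ref{rot} 1).
\end{proof}

\begin{thm}\label{schurthm}
For irrational $\theta$ the Schur multiplier $S_{B_\theta}$ is factorizable and all its ancillas are of type II$_1$. It is a limit of Schur multipliers whose ancillas are matrix algebras. For every $n\geq8$ the set of $n\times n$ matrices of unitary moments in finite dimensional tracial $C^*$-algebras is not closed.
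\end{thm}

\begin{proof}
For irrational $\theta$, Lemmas \ref{rot} and \ref{exist} show that $M_2(\calr)$ is an ancilla, and Lemmas \ref{rot} and \ref{forced} show that every ancilla is of type II$_1$. For rational $\theta$ with reduced denominator $d\geq2$, Lemma \ref{exist} gives the ancilla $M_{2d}(\Cb)$. The continuity of $B_\theta$ proves the statement for $n=8$. For $n>8$ one repeats the vector $\xi_1$.
\end{proof}

\section{Appendix: The channel $T_\theta$}

Expanding \eqref{Ttheta} with $c=\frac35$, $s=\frac45$ and $q=e^{2\pi i\theta}$ gives, for $x=(x_{jk})\in M_3(\Cb)$,
$$
T_\theta(x)=\frac1{625}
\begin{bmatrix}
225\,x_{11}+400\,x_{22} & 300\,x_{13} & 300\,x_{23}\\[2pt]
300\,x_{31} & 144\,x_{11}+81\,x_{22}+400\,x_{33} & 144\,q\,x_{21}\\[2pt]
300\,x_{32} & 144\,\bar q\,x_{12} & 256\,x_{11}+144\,x_{22}+225\,x_{33}
\end{bmatrix}.
$$
By Theorem \ref{main} this channel is factorizable, with no finite dimensional ancilla, as soon as $q$ is not a root of unity. An example with coefficients in $\mathbb Q(i)$ is obtained for $q=(3+4i)/5$.

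\begin{thebibliography}{99}

\bibitem{AD} C.~Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields 135 (2006), 520--546.

\bibitem{BEEK} O.~Bratteli, G.~A.~Elliott, D.~E.~Evans, A.~Kishimoto, \emph{Non-commutative spheres I}, Internat. J. Math. 2 (1991), 139--166.

\bibitem{CDV} A.~Connes, M.~Dubois-Violette, \emph{Noncommutative finite dimensional manifolds II: moduli space and structure of noncommutative 3-spheres}, arXiv:math/0511337.

\bibitem{DJ} K.~Dykema, K.~Juschenko, \emph{Matrices of unitary moments}, Math. Scand. 109 (2011), 225--239.

\bibitem{DPP} K.~Dykema, V.~I.~Paulsen, J.~Prakash, \emph{Non-closure of the set of quantum correlations via graphs}, Comm. Math. Phys. 365 (2019), 1125--1142.

\bibitem{EL} R.~Exel, T.~Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. 106 (1989), 913--915.

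\bibitem{GJL} M.~Gao, Z.~Ji, C.~Liu, \emph{Quantum behaviors are not semialgebraic}, arXiv:2609.18865.

\bibitem{HM1} U.~Haagerup, M.~Musat, \emph{Factorization and dilation problems for completely positive maps on von Neumann algebras}, Comm. Math. Phys. 303 (2011), 555--594.

\bibitem{HM2} U.~Haagerup, M.~Musat, \emph{An asymptotic property of factorizable completely positive maps and the Connes embedding problem}, Comm. Math. Phys. 338 (2015), 721--752.

\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen, \emph{MIP$^*$=RE}, arXiv:2001.04383.

\bibitem{KRS} S.~A.~Kruglyak, V.~I.~Rabanovich, Yu.~S.~Samo\u{\i}lenko, \emph{On sums of projections}, Funct. Anal. Appl. 36 (2002), 182--195.

\bibitem{LS} L.~J.~Landau, R.~F.~Streater, \emph{On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl. 193 (1993), 107--127.

\bibitem{MR} M.~Musat, M.~R\o rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla}, with an appendix by N.~Ozawa, Comm. Math. Phys. 375 (2020), 1761--1776.

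\bibitem{Sl} W.~Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019), e1.

\bibitem{So} P.~M.~So\l tan, \emph{Quantum Bohr compactification}, Illinois J. Math. 49 (2005), 1245--1270.

\end{thebibliography}

\end{document}
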